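# Ideal formulations and convex hulls for neurons with arbitrary activation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Huchette, Ma, Tjandraatmadja and Vielma gave an explicit ideal formulation, with linear-time separation, for a ReLU neuron over a box. We extend their theorem to every piecewise linear activation. For $n$ inputs and $k$ pieces we list all facets and find a violated one in time $O(k+n\log(1+\min\{n,k\}))$. We prove that this time is optimal. We also determine the convex hull of the graph of a neuron for every continuous activation. For GELU and SiLU, separation reduces to convex minimization in at most two variables. These descriptions and algorithms extend to products of simplices. Finally, we separate ideal formulations of maxout units and groups of neurons of any fixed size in linear time.

## 1. Previous results

A neuron computes $y=\sigma(w\cdot x+b)$ with $x$ in an $n$-dimensional box. A mixed-integer formulation of its graph is *ideal* if the binary variables are integral at every vertex of the relaxation. It is *non-extended* if it has no auxiliary continuous variables. Balas's construction [3] is ideal, but it needs order $nk$ auxiliary variables when $\sigma$ has $k$ pieces.

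**Ideal non-extended formulations.** The main theorem of Anderson et al. [1] gives an explicit one for the ReLU, with facet-defining inequalities and $O(n)$ separation. They also treat products of simplices. For the maximum of $d\ge3$ affine functions their explicit formulation is only hereditarily sharp. Their ideal one is an infinite family, separated by subgradient methods.

Han and Gómez [10] treat the sign activation. The strongest extension we know is by Anh-Nguyen and Huchette [2]. They separate in time $O(n\log n+k)$ for *staircase* activations, whose slopes lie in a set $\{0,s\}$. They write a general piecewise linear activation as a sum of up to $k+1$ staircases. One call per summand costs $O(kn\log n+k^2)$ in the worst case. To our knowledge, no facet characterization for general activations, and no superlinear lower bound for separation, was known.

**Convex hulls without binary variables.** The hull of the graph is known for convex $\sigma$ (Tawarmalani, Richard and Xiong [13]; see [14] for the ReLU). Carrasco and Muñoz [6] give a recursive formula for activations whose univariate concave envelopes have the form "secant, then function". This class includes the S-shaped activations. They raise the question of a non-recursive formula. GELU and SiLU, which are concave, then convex, then concave, lie outside their class.

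## 2. New results

Rescale and reflect the inputs, absorb $b$ into $\sigma$, and discard inputs of weight zero. We may then assume
$$x\in[0,1]^n,\qquad w_i>0,\qquad y=\sigma(w\cdot x).$$
Write $[n]=\{1,\dots,n\}$, $w(I)=\sum_{i\in I}w_i$, $W=w([n])$ and $t_+=\max\{t,0\}$. Let $\Delta^k$ be the simplex with vertices $e_1,\dots,e_k$. Running times refer to a random access machine with unit-cost real arithmetic.

### 2.1 Piecewise linear activations

Let $k\ge2$ and $0=h_0<\dots<h_k=W$. On $H_j=(h_{j-1},h_j)$ let $\sigma$ equal $\sigma_j(t)=a_jt+c_j$. We assume neither convexity nor continuity; at jumps we model the closure of the graph. Let $\mathcal A=\{a_1,\dots,a_k\}$ be the set of slopes, and put
$$D_j=\{x\in[0,1]^n: w\cdot x\in\overline{H_j}\},\qquad
C=\operatorname{conv}\bigcup_{j=1}^k\{(x,\sigma_j(w\cdot x),e_j):x\in D_j\}.$$
An inequality description of $C$, together with $z\in\{0,1\}^k$, is an ideal non-extended formulation in the variables $(x,y,z)$.

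Let $\beta\in\mathbb R^n$. A *block* of $\beta$ is a nonempty level set $B=\{i:\beta_i=b\}$. Its *value* is $b$, and its *interval* is the open interval
$$J_B=\big(w(\{i:\beta_i<b\}),\ w(\{i:\beta_i\le b\})\big).$$
The block is *anchored* if some piece $j$ has $a_j=b$ and $H_j\cap J_B\neq\emptyset$.

Let $\varphi_\beta$ be the continuous convex function on $[0,W]$ with $\varphi_\beta(0)=0$ whose slope on each $J_B$ is the value of $B$. Let $t_j$ be the point of $\overline{H_j}$ nearest to $w(\{i:\beta_i\le a_j\})$, and set $\gamma_j(\beta)=\sigma_j(t_j)-\varphi_\beta(t_j)$. Consider
$$y\le R_\beta(x,z):=\sum_i\beta_iw_ix_i+\sum_j\gamma_j(\beta)z_j,\tag{U}$$
$$\sum_{i\in I}w_ix_i\le\sum_j\min\{h_j,w(I)\}\,z_j,\tag{V}$$
$$\sum_{i\in I}w_ix_i\ge\sum_j\big(h_{j-1}-W+w(I)\big)_+\,z_j.\tag{V$'$}$$
Let (L) be the family (U) for the activation $-\sigma$, with $-y$ in place of $y$.

**Theorem 1 (all facets).** The polytope $C$ is described by $z\in\Delta^k$, (U) for $\beta\in\mathcal A^n$, (L) for $\beta\in(-\mathcal A)^n$, and (V), (V′) for nonempty $I\subseteq[n]$. If $|\mathcal A|\ge2$, then:

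1. (U) defines a facet if and only if every block of $\beta$ is anchored. The same holds for (L), with respect to $-\sigma$.
2. (V) defines a facet if and only if the pieces with $h_j>w(I)$ have at least two distinct slopes, and either $|I|=1$ or $w(I)>h_1$.
3. (V′) defines a facet if and only if the pieces with $h_{j-1}<W-w(I)$ have at least two distinct slopes, and either $|I|=1$ or $w(I)>W-h_{k-1}$.
4. $z_j\ge0$ defines a facet if and only if the other pieces have at least two distinct slopes.

**Theorem 2 (optimal separation).** Let $T(n,k)=k+n\log(1+\min\{n,k\})$.

(a) Suppose the slopes have been sorted once. Given a point of $[0,1]^n\times\mathbb R\times\Delta^k$, in time $O(T(n,k))$ one can certify that it lies in $C$ or return a violated inequality from Theorem 1. If $|\mathcal A|\ge2$, the returned inequality defines a facet.

(b) For all $n\ge1$ and $k\ge2$ there are weights and breakpoints such that, for every choice of the $\sigma_j$, any algebraic computation tree deciding membership of such points in $C$ has depth $\Omega(T(n,k))$.

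For the ReLU $\sigma(t)=(t-h_1)_+$ and $\beta=\mathbf 1_I$, inequality (U) reads
$$y\le\sum_{i\in I}w_ix_i+(W-w(I)-h_1)z_2,$$
and all blocks are anchored. So Theorems 1 and 2 contain the main theorem of [1], including its linear running time. Compared with [2], they remove the factor given by the number of staircases. For staircases themselves they replace $\log n$ by $\log k$ when $k<n$.

### 2.2 Arbitrary continuous activations

Let $\sigma$ be continuous on $[0,W]$ and let $f(x)=\sigma(w\cdot x)$. Its concave envelope $\operatorname{conc}f$ is the infimum of its affine majorants on $[0,1]^n$. The convex hull of the graph is given by $-\operatorname{conc}(-f)(x)\le y\le\operatorname{conc}f(x)$, so it suffices to compute concave envelopes.

Fix $\hat x\in[0,1]^n$ and relabel so that $\hat x_1\ge\dots\ge\hat x_n$. With $\hat x_0=1$ and $\hat x_{n+1}=0$, put
$$s_i=w_1+\dots+w_i,\qquad \mu_i=\hat x_i-\hat x_{i+1}\qquad(0\le i\le n).$$
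For a function $\varphi$ on $[0,W]$, put
$$A_\varphi(x)=\varphi(0)+\sum_{i=1}^n\big(\varphi(s_i)-\varphi(s_{i-1})\big)x_i .$$

**Theorem 3 (convex hull).**

(a) For every continuous $\sigma$,
$$\operatorname{conc}f(\hat x)=\inf\Big\{\sum_{i=0}^n\mu_i\varphi(s_i):\ \varphi\text{ continuous and convex},\ \varphi\ge\sigma\text{ on }[0,W]\Big\}.$$

(b) Suppose $\sigma$ is $\Lambda$-Lipschitz, concave on each of the closed intervals $K_1,\dots,K_r\subseteq[0,W]$ (single points are allowed), and convex on every interval disjoint from their union. For $\theta\in\mathbb R^r$ let
$$\psi_\theta(t)=\max\Big\{\sigma(t),\ \max_{l\in[r]}\max_{s\in K_l}\big[\sigma(s)+\theta_l(t-s)\big]\Big\}.$$
Then $y\le A_{\psi_\theta}(x)$ is valid on the graph for every $\theta$, and
$$\operatorname{conc}f(\hat x)=\min_{\theta\in[-\Lambda,\Lambda]^r}\ \sum_{i=0}^n\mu_i\psi_\theta(s_i).\tag{1}$$
The objective in (1) is convex in $\theta$.

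(c) In (b), fix $r$. Suppose that evaluating $\sigma$, and maximizing the univariate concave function $\sigma(s)-\theta_ls$ on $K_l$, take unit time. Then an affine majorant $A$ of $f$ with $A(\hat x)\le\operatorname{conc}f(\hat x)+\varepsilon$ can be found in time $O(n\log n+n\log(2+\Lambda W/\varepsilon))$.

(d) For continuous piecewise linear $\sigma$ with any number of pieces, the hull of the graph can be separated exactly in strongly polynomial time.

The case $r=0$ is the formula of [13]. S-shaped activations have $r\le1$, so (1) gives a non-recursive formula for the Lipschitz ones.

The second derivatives of GELU and SiLU have the signs of $2-t^2$ and $2-t\tanh(t/2)$, respectively. For both, therefore, $r\le2$ for the concave envelope and $r\le1$ for the convex envelope, in every dimension $n$.

### 2.3 Other domains and several linear forms

An *order polytope* is a set $O=\{x\in[0,1]^n:x_i\ge x_{i'}\text{ whenever }i\prec i'\}$, where $\prec$ is a partial order.

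**Theorem 4.** Let $w\ge0$, let $\Gamma\subset[0,W]\times\mathbb R^q$ be nonempty and compact, and put
$$\mathcal H(D)=\operatorname{conv}\{(x,u):x\in D,\ (w\cdot x,u)\in\Gamma\}.$$
For every order polytope $O$ we have $\mathcal H(O)=\mathcal H([0,1]^n)\cap\{x\in O\}$.

Consequently the descriptions and separation times in Theorems 1–3 carry over to products of simplices with arbitrary weights, once the weights in each simplex are sorted. The facet statements are claimed only for boxes.

**Theorem 5.** Fix $k,q,\rho$. For $j\in[k]$ let $P_j=\{x\in[0,1]^n:A^jx\le b^j\}$, where $A^j$ has $\rho$ rows, and let $x\mapsto G^jx+g^j$ map into $\mathbb R^q$. Then
$$C'=\operatorname{conv}\bigcup_j\{(x,G^jx+g^j,e_j):x\in P_j\}$$
can be separated in time $O(n)$.

In particular, the *ideal* formulation of the maximum of $d$ affine functions has linear-time separation for every fixed $d$, where [1] obtains this for $d=2$. The theorem also covers the joint hull of any ReLU network with a fixed number of neurons. Its hidden constant grows quickly with $k,q,\rho$.

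## 3. Proof of Theorem 1

The greedy rule for the fractional knapsack problem gives
$$\varphi_\beta(t)=\min\Big\{\sum_i\beta_iw_ix_i:\ x\in[0,1]^n,\ w\cdot x=t\Big\}.$$
Let $M(t)$ be the set of minimizers. For $t\in J_B$, it consists of the points of the cube with $w\cdot x=t$ that equal $1$ on blocks of smaller value and $0$ on blocks of larger value. At an endpoint of $J_B$ it is a single point.

The concave function $\sigma_j-\varphi_\beta$ is maximized over $\overline{H_j}$ at $t_j$. Hence
$$\gamma_j(\beta)=\max_{x\in D_j}\Big[\sigma_j(w\cdot x)-\sum_i\beta_iw_ix_i\Big].\tag{2}$$
So (U) is valid for every $\beta\in\mathbb R^n$, and it is tight somewhere on every piece. The same holds for (L). Validity of (V) and (V′) is immediate on each piece.

For $S\subseteq[k]$ and $I\subseteq[n]$ define the following linear function of $(x,z)$:
$$Q(S,I)=\sum_{i\notin I}w_ix_i+\sum_{j\in S}\min\{h_j,w(I)\}z_j-\sum_{j\notin S}(h_{j-1}-w(I))_+z_j .$$
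Inequality (V) says $Q([k],I)\ge w\cdot x$. Inequality (V′) says $Q(\emptyset,[n]\setminus I)\ge0$.

The next identity decomposes the slopes and the vector $\beta$ simultaneously into level sets. The idea of decomposing an activation into staircases is from [2].

**Lemma 6.** Let $S_\tau=\{j:a_j>\tau\}$ and $I_\tau=\{i:\beta_i\le\tau\}$. If $\tau_0$ is at most every $a_j$ and every $\beta_i$, then
$$R_\beta(x,z)=c\cdot z+\tau_0\,w\cdot x+\int_{\tau_0}^\infty Q(S_\tau,I_\tau)\,d\tau.\tag{3}$$

*Proof.* The integrand vanishes for large $\tau$. The coefficients of $x_i$ agree because $\beta_i=\tau_0+\int_{\tau_0}^\infty\mathbf 1[i\notin I_\tau]\,d\tau$.

For the coefficient of $z_j$, note that $\varphi_\beta(t)=\tau_0t+\int_{\tau_0}^\infty(t-w(I_\tau))_+\,d\tau$. Therefore
$$\gamma_j(\beta)=c_j+\int_{\tau_0}^{a_j}\min\{t_j,w(I_\tau)\}\,d\tau-\int_{a_j}^\infty(t_j-w(I_\tau))_+\,d\tau .$$
Let $\omega=w(I_{a_j})$.

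- If $\tau<a_j$, then $w(I_\tau)\le\omega$. Since $\min\{\omega,h_j\}\le t_j\le h_j$, the first integrand equals $\min\{h_j,w(I_\tau)\}$.
- If $\tau\ge a_j$, then $w(I_\tau)\ge\omega$. Since $h_{j-1}\le t_j\le\max\{\omega,h_{j-1}\}$, the second integrand equals $(h_{j-1}-w(I_\tau))_+$.

This is the coefficient of $z_j$ on the right of (3). ∎

Let $\operatorname{lin}F$ be the span of the differences of points of $F$. For nonempty sets $F_1,\dots,F_k$,
$$\dim\operatorname{conv}\bigcup_j(F_j\times\{e_j\})=k-1+\dim\sum_j\operatorname{lin}F_j .\tag{4}$$
Indeed, projecting the direction space onto the $z$-coordinates has rank $k-1$ and kernel $\sum_j\operatorname{lin}F_j$.

Each $D_j$ is full-dimensional, so the graph over $D_j$ has direction space $\{(d,a_j\,w\cdot d):d\in\mathbb R^n\}$. Assume first that $|\mathcal A|\ge2$. Then (4) gives $\dim C=n+k$. Applying (4) with one piece omitted proves item 4.

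**Item 1.** Let $\beta\in\mathbb R^n$. The points of $D_j$ where (U) is tight form the set $F_j=\bigcup_{t\in T_j}M(t)$, where $T_j$ is the interval of maximizers of $\sigma_j-\varphi_\beta$ on $\overline{H_j}$. On the face defined by (U), $y$ is a linear function of $(x,z)$. By (4), this face is a facet exactly when $\sum_j\operatorname{lin}F_j=\mathbb R^n$.

Suppose piece $j$ anchors $B$. The concave function $\sigma_j-\varphi_\beta$ has derivative zero on the nonempty open interval $H_j\cap J_B$, so this interval lies in $T_j$. Hence $\operatorname{lin}F_j$ contains every vector supported on $B$. If all blocks are anchored, we get a facet.

Suppose $B$ is not anchored. Then no $T_j$ meets $J_B$ in positive length. On $M(t)$, the functional $\sum_{i\in B}w_ix_i$ equals the length of $J_B\cap[0,t]$. It is therefore constant on each $F_j$, and we do not get a facet.

This proves item 1. It also shows that (U) can define a facet only if $\beta\in\mathcal A^n$.

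**Items 2 and 3.** Let $\omega=w(I)$. If $h_j\le\omega$, then (V) is tight on piece $j$ exactly when $x$ vanishes outside $I$ and $w\cdot x=h_j$. If $h_j>\omega$, it is tight exactly when $x$ equals $1$ on $I$. The direction spaces of these sets in $(x,y)$-space are
$$\begin{cases}\{(d,0):\operatorname{supp}d\subseteq I,\ w\cdot d=0\}&\text{if }h_j<\omega,\\ \{0\}&\text{if }h_j=\omega,\\ \{(d,a_j\,w\cdot d):\operatorname{supp}d\cap I=\emptyset\}&\text{if }h_j>\omega.\end{cases}$$
The spaces of the first kind span dimension $|I|-1$ if $\omega>h_1$, and dimension $0$ otherwise. Those of the third kind span dimension $n-|I|+1$ if they involve two distinct slopes, and at most $n-|I|$ otherwise. The two spans meet only in $0$, and a facet requires total dimension $n$. This proves item 2. The reflection $x\mapsto\mathbf 1-x$ gives item 3.

**Completeness.** A facet with no point satisfying $z=e_j$ is defined by $z_j\ge0$. Any other facet meets every piece. Using $\sum_jz_j=1$ and scaling, write its inequality as
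$$\lambda y\le\sum_i\beta_iw_ix_i+\sum_j\gamma_jz_j,\qquad\lambda\in\{1,-1,0\}.$$
It is tight on every piece, so by (2) it is (U) for the activation $\lambda\sigma$. For $\lambda=\pm1$ it is in our list by item 1. For $\lambda=0$, Lemma 6 for the zero activation writes its right side as
$$\int_{\tau_0}^0\big(Q([k],I_\tau)-w\cdot x\big)\,d\tau+\int_0^\infty Q(\emptyset,I_\tau)\,d\tau .$$
This is a finite nonnegative combination of slacks of (V) and (V′). So one of those inequalities defines the facet.

Finally let $\mathcal A=\{a\}$. Then (U) and (L) give the equation $y=a\,w\cdot x+c\cdot z$. By (4), this equation and $\sum_jz_j=1$ define the affine hull of $C$. Every facet can then be written with $\lambda=0$, and the same argument applies. ∎

## 4. Proof of Theorem 2

### 4.1 The algorithm

Let $(\hat x,\hat y,\hat z)$ be the given point. Throughout, $Q$ and $R_\beta$ are evaluated at $(\hat x,\hat z)$. For $S\subseteq[k]$, put $g_j^S=h_j$ if $j\in S$ and $g^S_j=h_{j-1}$ otherwise. Then
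$$Q(S,I)=\sum_{j\in S}h_j\hat z_j+\sum_{i\notin I}w_i\hat x_i-\sum_j(g_j^S-w(I))_+\hat z_j .\tag{5}$$
For $p=0,\dots,k$ define
$$Z_p=\sum_{j>p}\hat z_j,\qquad X_p=\{i:\hat x_i>Z_p\},\qquad E_p(S)=\sum_iw_i\min\{\hat x_i,Z_p\}-\sum_{j>p}g_j^S\hat z_j .$$
Note that $X_0\subseteq\dots\subseteq X_k$. Let $p(S)$ be the smallest minimizer of $E_p(S)$.

**Lemma 7.** The set $X_{p(S)}$ minimizes $Q(S,\cdot)$. If $S\subseteq S'$, then $X_{p(S')}\subseteq X_{p(S)}$.

*Proof.* The sequence $g_j^S$ is nondecreasing in $j$. Hence the last two terms of (5) together equal
$$\min_{0\le p\le k}\Big[\sum_{i\notin I}w_i\hat x_i+w(I)Z_p-\sum_{j>p}g_j^S\hat z_j\Big].$$
For fixed $p$, the bracket is minimized by $I=X_p$, with value $E_p(S)$. This proves the first claim.

Adding $j$ to $S$ lowers $E_0,\dots,E_{j-1}$ by $\delta_j=(h_j-h_{j-1})\hat z_j\ge0$ and leaves the other values unchanged. So $E_p-E_{p'}$ never decreases for $p'<p$, and $p(S)$ cannot increase. ∎

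**Step 1: one sweep.** For each $i$, find the first $p$ with $i\in X_p$, if there is one. Use binary search if $k\le n$. Otherwise sort $\hat x$ and merge it with the $Z_p$. This takes time $O(T(n,k))$, and everything else will take time $O(n+k)$. Prefix sums give all values $E_p(\emptyset)$.

Starting from $S=\emptyset$, add the pieces in order of decreasing slope. Call $p$ a *record* if $E_p<E_{p'}$ for all $p'<p$. The last record is $p(S)$. By the proof of Lemma 7, a non-record never becomes a record.

Keep the records in a linked list. With each record $p>0$ store its *gap* $E_{p'}-E_p$, where $p'$ is the preceding record. To add piece $j$, find the first record $p\ge j$, if any, and subtract $\delta_j$ from its gap. While the current gap is nonpositive, delete the current record, add its gap to that of the next record (if any), and move to that record.

There are at most $k$ deletions in total. The searches form a union–find problem on a fixed path, for which $O(k)$ operations take time $O(k)$ [9]. We thus obtain $p(S_\tau)$ for all $\tau$, including $p(\emptyset)$ and $p([k])$.

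**Step 2: the families (V) and (V′).** By Lemma 7, the sets $X_{p([k])}$ and $[n]\setminus X_{p(\emptyset)}$ give the most violated members of (V) and (V′). If neither is violated, go to Step 3. By reflection it suffices to treat a violated (V), with set $I$ and $\omega=w(I)$. If $|\mathcal A|=1$, return it.

Since $\hat x\le\mathbf 1$, the violation forces $\omega>h_1$. If the pieces with $h_j>\omega$ have two distinct slopes, the inequality is a facet and we return it.

Otherwise let $a$ be their common slope; no such slope is needed if $I=[n]$. Let $\beta^-$ equal $\min\mathcal A$ on $I$, let $\beta^+$ equal $\max\mathcal A$ on $I$, and let both equal $a$ outside $I$.

All blocks of $\beta^-$ are anchored. This is clear if $\beta^-$ is constant. If it is not, piece $k$ anchors $[n]\setminus I$, and any piece of minimum slope has $h_j\le\omega$ and so anchors $I$. Thus (U) for $\beta^-$ is a facet. Likewise (L) for $-\beta^+$ is a facet.

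On piece $j$, let $t$ be the point of $\overline{H_j}$ nearest to $\omega$. Take a point $x$ with $w\cdot x=t$ that fills the coordinates in $I$ first. Inequality (V) is tight there. So is (U), because on $H_j$ the function $\sigma_j-\varphi_{\beta^-}$ is nondecreasing to the left of $\omega$ and constant to the right. The same argument applies to (L).

The sum of these two facet inequalities has the same $x$- and $y$-coefficients as $(\max\mathcal A-\min\mathcal A)$ times (V). The common tight points show that the $z$-coefficients agree too. So one of the two facets is violated, and we return it.

**Step 3: minimizing $R_\beta$.** Now (V) and (V′) hold. Define
$$I_\tau=\begin{cases}\emptyset&\tau<\min\mathcal A,\\ X_{p(S_\tau)}&\min\mathcal A\le\tau<\max\mathcal A,\\ [n]&\tau\ge\max\mathcal A.\end{cases}$$
Each $I_\tau$ minimizes $Q(S_\tau,\cdot)$. In the three ranges this follows from (V), Lemma 7 and (V′), respectively.

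The sets $I_\tau$ increase with $\tau$ by Lemma 7, and they change only at points of $\mathcal A$. They are therefore the sublevel sets of a vector $\beta\in\mathcal A^n$, which we read off from Step 1. By (3), this vector minimizes $R_\beta$ over all of $\mathbb R^n$.

**Step 4: anchoring the blocks.** Let $B$ be an unanchored block with value $b$. Call a number a *stop* if it is the value of an adjacent block or the slope of a piece meeting $J_B$. Then $b$ is not a stop. Let $I^-$ be the union of the blocks of smaller value.

By (3), moving the value of $B$ to $b'$ without passing a stop changes $R_\beta$ by
$$\int_b^{b'}\big(Q(S_\tau,I^-)-Q(S_\tau,I^-\cup B)\big)\,d\tau .$$
By (5), the integrand equals
$$\sum_{i\in B}w_i\hat x_i-\sum_j\hat z_j\cdot\operatorname{length}\big(J_B\cap[0,g_j^{S_\tau}]\big).$$
The $j$th term depends on $\tau$ only if $H_j$ meets $J_B$. So the integrand is constant between consecutive stops. Since $\beta$ is a global minimizer, the constant around $b$ is zero. We may therefore move $b$ to the nearest stop in either direction and keep optimality. The block then becomes anchored or merges with a neighbor.

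To do this in linear time, let $u(B)$ be the smallest slope that is at least $b$ among the pieces meeting $J_B$, or $\infty$ if there is none. Thus $B$ is anchored exactly when $u(B)=b$. There are at most $n+k$ intersecting block–piece pairs, so one merge computes all these numbers.

Scan the blocks in increasing order. Suppose $B$ is unanchored, and let $B'$ be the next block, with value $b'$. Take $b'=\infty$ if $B$ is last.

- If $u(B)<b'$, raise $b$ to $u(B)$. This anchors $B$.
- If $b'\le u(B)$ and $b'<\infty$, raise $b$ to $b'$. Continue with the merged block, whose $u$-value is $\min\{u(B),u(B')\}$.
- If $b'=u(B)=\infty$, lower $b$ to the nearest stop, which exists because some piece meets $J_B$. Then $B$ is anchored or merges into an anchored block. This case occurs at most once and costs $O(k)$.

We end with a minimizer $\beta$ whose blocks are all anchored. One more merge evaluates $\varphi_\beta$ at all $h_j$ and all endpoints of block intervals, which gives all $\gamma_j(\beta)$.

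If $\hat y>R_\beta$, return this inequality. Otherwise all of (U) holds. Repeat Steps 1, 3 and 4 for $-\sigma$. If nothing is violated, the point lies in $C$ by Theorem 1. This proves (a).

### 4.2 The lower bound

Let $w=\mathbf 1$, $\kappa=\min\{n,k\}$ and $b_l=\lfloor ln/\kappa\rfloor$ for $0\le l\le\kappa$. Choose the breakpoints to include $b_1,\dots,b_\kappa$. Suppose a tree of depth $D$ decides membership in $C$.

First consider the point of $C$ with $z_j=1/k$, $x_i=\frac1n\sum_jh_jz_j<1$ and $y=\sum_j\sigma_j(h_j)z_j$. It satisfies (V) for $I=[n]$ with equality. Increasing one $x_i$ violates that inequality. So does moving mass from $z_l$ to $z_j$ for $j<l$. On this input the tree must therefore read every $x_i$ and all but one $z_j$. Hence $D=\Omega(n+k)$.

Next let $\hat z$ put mass $1/\kappa$ on each piece whose right endpoint is some $b_l$, and let $\hat y=\sum_j\sigma_j(h_j)\hat z_j$. On the hyperplane $\sum_ix_i=\frac1\kappa\sum_lb_l$, we have $(x,\hat y,\hat z)\in C$ if and only if $x$ lies in the Minkowski average
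$$\Pi=\frac1\kappa\sum_{l=1}^\kappa\Big\{x\in[0,1]^n:\sum_ix_i=b_l\Big\}.$$
Maximizing generic linear functions shows that $\Pi$ is the convex hull of the coordinate permutations of $v=\frac1\kappa\sum_l\mathbf 1_{[b_l]}$. By strict convexity of the Euclidean ball, $\Pi\cap\{\|x\|_2=\|v\|_2\}$ consists of exactly these permutations. Their number is
$$N=\frac{n!}{\prod_l(b_l-b_{l-1})!}\ge\frac{(n/e)^n}{(2n/\kappa)^n}=\Big(\frac\kappa{2e}\Big)^n .$$

Adding tests for the cube, the hyperplane and the sphere gives a tree of depth $D+O(n+k)$ for this finite set. Ben-Or's theorem [4] states that an algebraic computation tree deciding a subset of $\mathbb R^n$ with $N$ connected components has depth at least $c\log N-c'n$, for absolute constants $c,c'>0$. Hence $D+O(n+k)\ge c\,n\log\kappa$. Together with $D=\Omega(n+k)$, this proves (b). ∎

## 5. Proofs of Theorems 3 and 4

Part (i) of the next lemma is the classical greedy inequality behind the Lovász extension, as used in [13]. Part (ii) is what removes the convexity assumption on $\sigma$. Minimizing an expectation over convex majorants also appears as the dual problem in Bayesian persuasion [8, 11], and we borrow that viewpoint.

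Use the notation of §2.2, and allow $w\ge0$. Let $v^i=\mathbf 1_{[i]}$ and $v^0=0$. Then $\hat x=\sum_i\mu_iv^i$ is a convex combination, and $w\cdot v^i=s_i$.

**Lemma 8.**

(i) If $\varphi$ is continuous and convex on $[0,W]$, then $A_\varphi(x)\ge\varphi(w\cdot x)$ on $[0,1]^n$, and $A_\varphi(\hat x)=\sum_i\mu_i\varphi(s_i)$.

(ii) Let $O\subseteq[0,1]^n$ be a polytope containing $v^0,\dots,v^n$, and let $A$ be affine. Then $\varphi(t)=\min\{A(x):x\in O,\ w\cdot x=t\}$ is continuous and convex on $[0,W]$, and $A_\varphi(\hat x)\le A(\hat x)$.

*Proof.* (i) Let $u_i=\sum_{l\le i}w_lx_l$, so that $u_i\le s_i$. Convexity, used twice, gives
$$\varphi(u_i)-\varphi(u_{i-1})\le\varphi(s_{i-1}+w_ix_i)-\varphi(s_{i-1})\le x_i\big(\varphi(s_i)-\varphi(s_{i-1})\big).$$
Sum over $i$. The identity for $A_\varphi(\hat x)$ is summation by parts.

(ii) The function $\varphi$ is the value of a feasible, bounded linear program as a function of its right-hand side. So it is convex and piecewise linear. Also $\varphi(s_i)\le A(v^i)$. Hence $A_\varphi(\hat x)\le\sum_i\mu_iA(v^i)=A(\hat x)$. ∎

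**Proof of Theorem 3(a).** If $\varphi\ge\sigma$ is continuous and convex, then $A_\varphi$ is an affine majorant of $f$ by (i). This gives "$\le$".

Conversely, let $A$ be an affine majorant of $f$, and apply (ii) with $O=[0,1]^n$. The resulting $\varphi$ satisfies $\varphi\ge\sigma$ and $\sum_i\mu_i\varphi(s_i)\le A(\hat x)$. This gives "$\ge$".

**Proof of (b).** The case $r=0$ follows from (a), so let $r\ge1$. Write
$$\ell_l(t)=\max_{s\in K_l}[\sigma(s)+\theta_l(t-s)].$$
This is the lowest line of slope $\theta_l$ that majorizes $\sigma$ on $K_l$. Let $L=\max_l\ell_l$, so that $\psi_\theta=\max\{\sigma,L\}$.

*The function $\psi_\theta$ is convex.* At a point $t\in\bigcup_lK_l$ we have $\psi_\theta(t)=L(t)$, so some $\ell_l$ supports $\psi_\theta$ from below at $t$. Near any other point, $\psi_\theta$ is a maximum of convex functions. Thus $\psi_\theta$ is continuous and has a local supporting line from below at every interior point.

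Suppose it rose above one of its chords. Subtract the chord, and take the leftmost maximizer of the difference between the chord's endpoints. The local supporting line of the difference must be horizontal there. Then nearby points on the left are also maximizers, a contradiction.

So $\psi_\theta$ is a convex majorant of $\sigma$. By Lemma 8(i), the inequality $y\le A_{\psi_\theta}(x)$ is valid.

*Every continuous convex $\varphi\ge\sigma$ dominates some $\psi_\theta$ with $\theta\in[-\Lambda,\Lambda]^r$.* For $t\in\mathbb R$ put
$$\tilde\varphi(t)=\min_{s\in[0,W]}\big[\varphi(s)+\Lambda|t-s|\big].$$
This function is convex and $\Lambda$-Lipschitz. Since $\sigma$ is $\Lambda$-Lipschitz, $\sigma\le\tilde\varphi\le\varphi$ on $[0,W]$.

For each $l$, the convex sets $\{(t,y):y>\tilde\varphi(t)\}$ and $\{(t,y):t\in K_l,\ y\le\sigma(t)\}$ are disjoint, so a line separates them. That line lies below $\tilde\varphi$ on all of $\mathbb R$. It is therefore not vertical, and its slope $\theta_l$ lies in $[-\Lambda,\Lambda]$. It majorizes $\sigma$ on $K_l$, so $\ell_l\le\tilde\varphi$. Hence $\psi_\theta\le\varphi$.

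Finally, $\psi_\theta(t)$ is a maximum of functions that are affine in $\theta$ and $W$-Lipschitz in the maximum norm. So the objective of (1) is convex and $W$-Lipschitz, and it attains its minimum on the cube. Formula (1) now follows from (a).

**Proof of (c).** Sort $\hat x$ once. A value and a subgradient of the objective in (1) then cost $O(n)$. The objective varies by at most $2\Lambda W$ on the cube. In fixed dimension, the ellipsoid method finds an $\varepsilon$-minimizer $\theta$ with $O(\log(2+\Lambda W/\varepsilon))$ such evaluations [5, §2.2]. For $r=1$, use bisection. Return $A_{\psi_\theta}$.

**Proof of (d).** Take $K_l=\{h_l\}$ for $1\le l<k$. Every $\theta$ gives a valid bound, so the bounds on $\theta$ in (1) may be dropped. Then (1) becomes
$$\min_{\eta,\theta}\sum_i\mu_i\eta_i\quad\text{subject to}\quad \eta_i\ge\sigma(s_i),\qquad \eta_i\ge\sigma(h_l)+\theta_l(s_i-h_l)\quad\text{for all }i,l.$$
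Every constraint has at most two variables. Dadush, Koh, Natura, Olver and Végh [7] proved that such linear programs can be solved in strongly polynomial time. An optimal $\theta$ gives an affine majorant $A_{\psi_\theta}$ that equals $\operatorname{conc}f$ at $\hat x$. Do the same for $-\sigma$. ∎

**Proof of Theorem 4.** The inclusion "$\subseteq$" is clear. Let $\hat x\in O$ and $(\hat x,\hat u)\notin\mathcal H(O)$. By compactness there is an inequality $\lambda\cdot u\le A(x)$, with $A$ affine, that is valid on $\mathcal H(O)$ and violated at $(\hat x,\hat u)$.

Sort $\hat x$ in decreasing order, breaking ties by a linear extension of $\prec$. Then every $v^i$ lies in $O$. Take $\varphi$ from Lemma 8(ii). Validity on $\mathcal H(O)$ gives $\lambda\cdot u\le\varphi(t)$ for all $(t,u)\in\Gamma$. By Lemma 8(i), the inequality $\lambda\cdot u\le A_\varphi(x)$ is valid on $\mathcal H([0,1]^n)$. But $A_\varphi(\hat x)\le A(\hat x)<\lambda\cdot\hat u$. This proves "$\supseteq$".

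Now take a simplex with coordinates $\xi_1,\dots,\xi_p$ and weights $\omega_1\le\dots\le\omega_p$. Substitute $x_l=\xi_l+\dots+\xi_p$ for $2\le l\le p$. The simplex becomes $1\ge x_2\ge\dots\ge x_p\ge0$, and
$$\omega\cdot\xi=\omega_1+\sum_{l\ge2}(\omega_l-\omega_{l-1})x_l .$$
So a product of simplices becomes an order polytope with nonnegative weights. Points and inequalities are converted in linear time. Apply the first part with $u=(y,z)$ or $u=y$. ∎

## 6. Proof of Theorem 5

We use Zemel's theorem [15], which rests on Megiddo's multidimensional search [12]. In the dual form that his algorithm solves, it states the following.

> Fix $N$. Let a function on $\mathbb R^N$ be bounded below and be given as a sum of maxima of affine functions, with $m$ affine functions in total. Then a minimizer can be found in time $O(m)$.

The idea is to dualize only the constraints that define the pieces and the outputs, since their number does not depend on $n$. For $u=(\lambda,\nu^1,\dots,\nu^k)$ in $U=[-1,1]^q\times[0,1]^{k\rho}$, put
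$$c^j(u)=(G^j)^{\mathsf T}\lambda-(A^j)^{\mathsf T}\nu^j,\qquad d^j(u)=\lambda\cdot g^j+\nu^j\cdot b^j .$$
On piece $j$ we have $\lambda\cdot y\le c^j(u)\cdot x+d^j(u)$. So for every $\alpha\in\mathbb R^n$ the inequality
$$\lambda\cdot y\le\alpha\cdot x+\sum_j\Big(d^j(u)+\sum_i(c_i^j(u)-\alpha_i)_+\Big)z_j\tag{6}$$
is valid for $C'$. It is the sharp inequality of [1], applied to these modified affine functions.

First check that $\hat x\in[0,1]^n$ and $\hat z\in\Delta^k$. By linear programming duality,
$$\min_{\alpha_i}\Big[\alpha_i\hat x_i+\sum_j(c^j_i(u)-\alpha_i)_+\hat z_j\Big]=\max\Big\{\sum_jc_i^j(u)\xi_j:\ 0\le\xi\le\hat z,\ \sum_j\xi_j=\hat x_i\Big\}=:\Psi_i(u).$$
The minimum is attained at a breakpoint $\alpha_i\in\{c^1_i(u),\dots,c_i^k(u)\}$. The polytope on the right has at most $k2^{k-1}$ vertices, so $\Psi_i$ is a maximum of $O(1)$ linear functions of $u$. For given $u$, the least slack of (6) at $(\hat x,\hat y,\hat z)$ is
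$$\Psi(u)=\sum_i\Psi_i(u)+\sum_jd^j(u)\hat z_j-\lambda\cdot\hat y .$$

Let $\mathcal X$ be the set of decompositions $\hat x=\sum_jx^j$ with $0\le x^j\le\hat z_j\mathbf 1$. It is nonempty, compact and convex. The minimax theorem gives
$$\min_{u\in U}\Psi(u)=-\min_{\mathcal X}\Big[\Big\|\hat y-\sum_j(G^jx^j+g^j\hat z_j)\Big\|_1+\sum_j\big\|(A^jx^j-b^j\hat z_j)_+\big\|_1\Big].$$
The bracket vanishes exactly when the points $x^j/\hat z_j$, for $\hat z_j>0$, lie in $P_j$ and express $(\hat x,\hat y,\hat z)$ as a convex combination of points of the pieces. So the minimum is zero if the given point lies in $C'$. Otherwise it is negative, and a minimizer gives a violated inequality (6) in time $O(n)$.

To minimize over $U$, add the penalty $M\operatorname{dist}_{\ell_1}(u,U)$, where $M$ exceeds a Lipschitz constant of $\Psi$. Such an $M$ is found by summing the absolute values of all coefficients. The penalized function has the same minimizers as the constrained problem. It is a sum of maxima of $O(n)$ affine functions in total, in the fixed dimension $q+k\rho$. Zemel's theorem completes the proof. ∎

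## References

1. R. Anderson, J. Huchette, W. Ma, C. Tjandraatmadja, J. P. Vielma. Strong mixed-integer programming formulations for trained neural networks. *Math. Program.* 183 (2020). arXiv:1811.01988.
2. T. Anh-Nguyen, J. Huchette. Neural network verification as piecewise linear optimization: formulations for the composition of staircase functions. arXiv:2211.14706.
3. E. Balas. Disjunctive programming: properties of the convex hull of feasible points. *Discrete Appl. Math.* 89 (1998).
4. M. Ben-Or. Lower bounds for algebraic computation trees. *STOC* 1983.
5. S. Bubeck. Convex optimization: algorithms and complexity. *Found. Trends Mach. Learn.* 8 (2015).
6. P. Carrasco, G. Muñoz. Tightening convex relaxations of trained neural networks: a unified approach for convex and S-shaped activations. arXiv:2410.23362.
7. D. Dadush, Z. K. Koh, B. Natura, N. Olver, L. A. Végh. A strongly polynomial algorithm for linear programs with at most two nonzero entries per row or column. *STOC* 2024.
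8. P. Dworczak, G. Martini. The simple economics of optimal persuasion. *J. Polit. Econ.* 127 (2019).
9. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30 (1985).
10. S. Han, A. Gómez. Single-neuron convexifications for binarized neural networks. Optimization Online, 2021.
11. A. Kolotilin. Optimal information disclosure: a linear programming approach. *Theor. Econ.* 13 (2018).
12. N. Megiddo. Linear programming in linear time when the dimension is fixed. *J. ACM* 31 (1984).
13. M. Tawarmalani, J.-P. P. Richard, C. Xiong. Explicit convex and concave envelopes through polyhedral subdivisions. *Math. Program.* 138 (2013).
14. C. Tjandraatmadja, R. Anderson, J. Huchette, W. Ma, K. Patel, J. P. Vielma. The convex relaxation barrier, revisited: tightened single-neuron relaxations for neural network verification. *NeurIPS* 2020. arXiv:2006.14076.
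15. E. Zemel. An $O(n)$ algorithm for the linear multiple choice knapsack problem and related problems. *Inform. Process. Lett.* 18 (1984).
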